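\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\re}{Re}
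\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Uniqueness and non--uniqueness for the CS--DNLS equation]{Global well--posedness, uniqueness and non--uniqueness for the Calogero--Sutherland derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Calogero--Sutherland derivative nonlinear Schr\"odinger equation in the Hardy space of the torus. For every $s\geq0$, we prove that it is well--posed in $H^s_+(\T)$ in the classical sense, with uniqueness among all distributional solutions in $\cC_tL^2_+\cap L^4_{t,x}$. The result is local in time for arbitrary data. It is global, with relatively compact orbits, in the defocusing case, and on a set containing the closed unit ball of $L^2_+$ in the focusing case. Uniqueness is unconditional for $s\geq\frac16$. On the other hand, unconditional uniqueness fails in $L^2_+$, and even in $H^s_+$ for small $s>0$, also among solutions of small constant mass. This disproves a conjecture of Chapouto, Forlano and Laurens.
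\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the Calogero--Sutherland derivative nonlinear Schr\"odinger equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{CS}\tag{CS}
i\p_tu+\p_x^2u+2\sigma D_+(|u|^2)\,u=0,\qquad u(0)=u_0,
\end{equation}
which is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. Here $D=-i\p_x$, $D_+=D\Pi$, and $\Pi$ is the orthogonal projector onto the Hardy space
\[
L^2_+=\{u\in L^2(\T)\,;\ \fr u(n)=0\text{ for }n<0\}.
\]
We set $H^s_+=H^s(\T)\cap L^2_+$ and $\ps uv=\int_\T u\bar v\,\frac{dx}{2\pi}$, and $\|\cdot\|_p$ is the norm of $L^p(\T,\frac{dx}{2\pi})$.

The focusing equation is a continuum limit of the Calogero--Sutherland particle system \cite{ABW}, and the defocusing one describes wave packets in a deep stratified fluid \cite{Pe}. Both are $L^2$--critical and completely integrable \cite{GL,Ba}, with Lax operator
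\[
L_u=D-\sigma T_uT_{\bar u},\qquad T_bf=\Pi(bf).
\]
Let $S$ denote multiplication by $e^{ix}$. Following G\'erard's work on the Benjamin--Ono equation \cite{Ge}, Badreddine \cite{Ba} showed that smooth solutions are given by $u(t)=\cS(t)u_0$, where
\begin{equation}\label{EF}
\cS(t)u_0:=\sum_{k\geq0}\ps{u_0}{\Sigma_t^k1}\,e^{ikx},\qquad \Sigma_t=Se^{it(2L_{u_0}+1)}.
\end{equation}
The vectors $\Sigma_t^k1$ are orthonormal, so \eqref{EF} defines an element of $L^2_+$ for all $t\in\R$ and $u_0\in L^2_+$.

The main theorem of \cite{Ba} is the global well--posedness of \eqref{CS} in $H^s_+$, $s\geq0$, under the condition $\|u_0\|_2<1$ if $\sigma=1$. Another proof in $L^2_+$ is given in \cite{KMV}. For $s\leq\frac32$, this theorem says that the smooth flow has a continuous extension. It does not say that the equation has only one solution, and well--posedness in this classical sense is expected in \cite[Remark 1.2]{Ba} for $s>\frac12$. Chapouto, Forlano and Laurens \cite[Theorem 1.1]{CFL} proved unconditional uniqueness for $s>\frac{17}{20}$, for a larger class of equations. Since the nonlinearity is a well--defined distribution for every $u\in L^2_+$, they conjectured that uniqueness holds in $L^\infty_tL^2_+$ \cite[Conjecture 1.2]{CFL}.

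\subsection{Main results}
A \emph{weak solution} on an interval $I$ is a function $u\in L^\infty_{\rm loc}(I;L^2_+)$ whose Fourier coefficients are locally absolutely continuous and satisfy
\begin{equation}\label{weak}
i\p_t\fr u(k)=k^2\,\fr u(k)-2\sigma\sum_{j=1}^kj\,\fr{|u|^2}(j)\,\fr u(k-j),\qquad k\geq0.
\end{equation}
This is \eqref{CS} in the sense of distributions, as in \cite[Remark 3.1]{Ba}. A \emph{strong solution} is a weak solution which belongs to
\[
\cC(J;L^2_+)\cap L^4(J\times\T)\qquad\text{for every compact interval }J\subseteq I.
\]
It is not assumed to be a limit of smooth solutions, nor to obey any conservation law.

If $\sigma=-1$ we put $I(u_0)=\R$. If $\sigma=1$, we let $I(u_0)$ be the connected component of $0$ in
\[
\{t\in\R\,;\ \|\cS(t)u_0\|_2^2>\|u_0\|_2^2-1\}.
\]
This set is open, because the coefficients in \eqref{EF} are continuous in $t$.

\begin{theorem}\label{thmA}
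Let $\sigma=\pm1$, $s\geq0$ and $u_0\in H^s_+$.
\begin{enumerate}[\rm(i)]
\item The function $u(t)=\cS(t)u_0$ is a strong solution on $I(u_0)$. It belongs to $\cC(I(u_0);H^s_+)$ and its $L^2$--norm is constant. For every compact interval $J\subset I(u_0)$, the solution map is continuous from a neighborhood of $u_0$ in $H^s_+$ to $\cC(J;H^s_+)$.
\item Every strong solution with initial datum $u_0$ is a restriction of $u$.
\item If $\sigma=1$ and $u_0\neq0$, assume that
\begin{equation}\label{mass}
\|u_0\|_2^2<1+|\fr{u_0}(k_0)|^2,\qquad k_0=\min\{k\,;\ \fr{u_0}(k)\neq0\}.
\end{equation}
Then $I(u_0)=\R$, the orbit of $u$ is relatively compact in $H^s_+$, and $\sup_{T\in\R}\int_T^{T+1}\|u(t)\|_4^4\,dt<\infty$.
\end{enumerate}
\end{theorem}

\begin{Rq}
Condition \eqref{mass} holds whenever $0<\|u_0\|_2\leq1$. No larger ball is possible, since Chen and Lenzmann \cite{CL} constructed smooth solutions that blow up in finite time for every value of $\|u_0\|_2^2$ in $(1,\infty)\setminus\{2\}$. For smooth data, the description of the maximal interval follows from \cite{CL} and from the work of G\'erard and Pushnitski \cite{GP}, which also gives global existence when $\|S^*u_0\|_2\leq1$. The absence of finite and infinite time blow--up at $\|u_0\|_2=1$ is announced in \cite{CL} for $s>\frac32$. Theorem~\ref{thmA} reaches the critical regularity, and its main new points are the $L^4$ bound and the uniqueness.
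\end{Rq}

For $s\geq\frac16$ the space--time condition is automatic.

\begin{theorem}\label{thmB}
Every weak solution in $L^\infty_{\rm loc}(I;H^{1/6}_+)$ is a strong solution. Hence the well--posedness in Theorem~\ref{thmA} is unconditional for all $s\geq\frac16$.
\end{theorem}

Our last result shows that it cannot be dropped for all $s\geq0$, nor even for all $s>0$.

\begin{theorem}\label{thmC}
Let $\sigma=\pm1$ and $2\leq p<3$. There exists $s_0=s_0(p)>0$ such that the set $\mathcal W$ of weak solutions in $\cC(\R;H^{s_0}_+\cap L^p)$ which are $2\pi$--periodic in time has the following properties.
\begin{enumerate}[\rm(i)]
\item For all $u_0$ in a dense subset of $L^2_+$, there is $u\in\mathcal W$ with $u(0)=u_0$ and $\|u(t)\|_2>\|u_0\|_2$ for $0<|t|<2\pi$.
\item For every $0<M<\frac12$, there is $u\in\mathcal W$ with $\|u(t)\|_2^2=M$ for all $t$, which differs from the strong solution $\cS(\cdot)u(0)$.
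\end{enumerate}
\end{theorem}

In both cases Theorem~\ref{thmA} provides a second solution in $\cC_tH^{s_0}_+\cap L^p_{t,x}$ with the same datum. Thus the conjecture of \cite{CFL} is false, and the exponent $4$ in the definition of strong solutions cannot be replaced by any $p<3$.

\subsection{Other related equations}
For the cubic NLS equation on $\T$, the class $\cC_tL^2\cap L^4_{t,x}$ is the one used by Bourgain \cite{Bo}. For that equation, unconditional uniqueness for $s\geq\frac16$ is due to Guo, Kwon and Oh \cite{GKO}, and Christ \cite{Ch} constructed non--unique generalized solutions of negative regularity. Non--unique solutions of generalized KdV equations are obtained in \cite{GMPR}. For the analogue of \eqref{CS} on the line, see \cite{GL,KLV}, and \cite{Ha} for a small--data $L^2$ theory based on space--time estimates.

\subsection{Outline of the paper}
In Section~\ref{sec2} we prove that every strong solution is given by \eqref{EF}. We differentiate the resolvents of finite sections of $L_{u(t)}$, and the $L^4$--norm controls the error. In Section~\ref{sec3} we show that the eigenfunctions $f_n$ of $L_u$, multiplied by $e^{-inx}$, have bounded variation in $n$. The $L^4$ bound then follows from the Carleson--Hunt theorem. Section~\ref{sec4} contains the proofs of Theorems~\ref{thmA} and~\ref{thmB}. In Section~\ref{sec5} we prove Theorem~\ref{thmC} by convex integration. Section~\ref{sec6} lists what remains open.

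\section{The Lax pair structure for weak solutions}\label{sec2}

\textbf{Some notation.} A polynomial is a trigonometric polynomial in $L^2_+$. We write $\Pi_N$ for the projector onto the polynomials of degree at most $N$, $Q_N=\Id-\Pi_N$, and $\|f\|_\cA=\sum_k|\fr f(k)|$.

We use three facts from \cite[Sections 1, 2 and 5]{Ba}. First, \eqref{CS} is locally well--posed in $H^2_+$, with a lifespan that depends only on the $H^2$--norm. Second, along these solutions,
\begin{equation}\label{Lax}
\frac{dL_u}{dt}=[B_u,L_u],\qquad B_u=\sigma(T_uT_{\p_x\bar u}-T_{\p_xu}T_{\bar u})+i(T_uT_{\bar u})^2,
\end{equation}
so that the unitary operators defined by $U'=B_uU$, $U(0)=\Id$, satisfy $L_{u(t)}U(t)=U(t)L_{u(0)}$. Third,
\begin{equation}\label{sharp}
\|T_{\bar u}f\|_2\leq\|u\|_2\,\|(D+1)^{1/2}f\|_2,\qquad u\in L^2_+,\ f\in H^{1/2}_+.
\end{equation}

\subsection{The Lax operators for rough potentials}
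The first lemma is a periodic counterpart of estimates in \cite{KLV}.

\begin{lemma}\label{lemL}
For $u\in L^2_+$ and $f\in H^1_+$,
\begin{equation}\label{Hardy}
\|T_{\bar u}f\|_\cA\leq2\|u\|_2\|(D+1)f\|_2 .
\end{equation}
For every compact set $K\subset L^2_+$ there is $\ka(K)\geq2$ such that
\begin{equation}\label{rel}
\|T_uT_{\bar u}f\|_2\leq\tfrac12\|(D+\ka)f\|_2,\qquad u\in K,\ \ka\geq\ka(K).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\|T_{\bar u}f\|_\cA\leq\sum_k|\fr f(k)|\sum_{l\leq k}|\fr u(l)|\leq\eta_\ka(u)\|(D+\ka)f\|_2,\qquad
\eta_\ka(u)^2=\sum_{k\geq0}\Big(\frac1{k+\ka}\sum_{l\leq k}|\fr u(l)|\Big)^2 .
\]
Hardy's inequality gives $\eta_\ka(u)\leq2\|u\|_2$ for $\ka\geq1$. The seminorms $\eta_\ka$ tend to $0$ pointwise as $\ka\to\infty$, hence uniformly on $K$.
\end{proof}

Thus $L_u$ is self--adjoint on $H^1_+$ with compact resolvent, and it agrees with the operator defined in \cite{Ba} by quadratic forms. For $u\in K$ and $\ka\geq\ka(K)$ we have $L_u+\ka\geq\ka/2\geq1$, and $(L_u+\ka)^{-1}:L^2_+\to H^1_+$ is norm continuous in $u\in K$. Applying this to convergent sequences, we see that
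\begin{equation}\label{cont}
(t,u_0)\longmapsto\fr{\cS(t)u_0}(k)\quad\text{is continuous on }\R\times L^2_+\text{ for every }k.
\end{equation}

The next lemma is a case of Calder\'on's commutator estimate \cite{Ca}.

\begin{lemma}\label{lemCal}
If $u\in L^2_+\cap L^4$ and $f$ is a polynomial, then $\|DT_{\bar u}f\|_2\lesssim\|u\|_4\|Df\|_4$.
\end{lemma}

\begin{proof}
For a polynomial $\phi$ we have $\ps{DT_{\bar u}f}{\phi}=\ps{Df}{\Phi}$, where $\Phi$ is the holomorphic function on the unit disc with $\Phi(0)=0$ and $\Phi'=u\phi'$. The Littlewood--Paley function $g(\Phi)(x)=(\int_0^1(1-r)|\Phi'(re^{ix})|^2dr)^{1/2}$ is at most $g(\phi)$ times the radial maximal function of $u$. For $1<q<\infty$, the $L^q$--norm of $g(F)$ is equivalent to that of $F-F(0)$, and the radial maximal operator is bounded on $L^q$ \cite{Zy}. Hence $\|\Phi\|_{4/3}\lesssim\|u\|_4\|\phi\|_2$.
\end{proof}

As in \cite{KLV}, we replace $B_u$ by
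\[
P_u=-iD^2+2i\sigma T_uDT_{\bar u},
\]
which equals $B_u-iL_u^2$ for $u\in H^2_+$. For a polynomial $f$, the vector $P_uf\in L^2_+$ depends continuously on $u\in L^2_+$. For $h\in L^2_+$, the expression $P_uh$ is a distribution with nonnegative frequencies, and $\ps{P_uh}f=-\ps h{P_uf}$. Equation \eqref{weak} reads $\p_tu=P_uu$, and $P_u1=0$. From $T_{\bar u}Sh=ST_{\bar u}h+\ps{Sh}u$ and $DS=S(D+1)$ we get, for $h\in H^1_+$,
\begin{equation}\label{comm}
L_uSh=S(L_u+1)h-\sigma\ps{Sh}u\,u,\qquad P_uSh=S\big(P_u-i(2L_u+1)\big)h .
\end{equation}

\subsection{The explicit formula for strong solutions}
Fix a strong solution $u$ on a compact interval $J\ni0$, and write $L=L_{u(t)}$, $P=P_{u(t)}$. For all polynomials $f_1,f_2$,
\begin{equation}\label{weakLax}
\frac d{dt}\ps{Lf_1}{f_2}=-\ps{Lf_1}{Pf_2}-\ps{Pf_1}{Lf_2}.
\end{equation}
Indeed, $\ps{Lf_1}{f_2}$ is a polynomial in finitely many Fourier coefficients of $u$ and their conjugates. By \eqref{weak}, each side of \eqref{weakLax} is therefore the value at $u(t)$ of a continuous function on $L^2_+$. These two functions agree on $H^2_+$ by \eqref{Lax}, hence everywhere.

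Let $\cX$ be the space of all $h\in\cC(J;L^2_+)\cap L^4(J\times\T)$ with $\cC^1$ Fourier coefficients such that
\[
\nabla h:=\p_th-Ph\in\cC(J;L^2_+).
\]
It contains $u$ and all polynomials, and $\nabla u=\nabla1=0$.

\begin{prop}\label{key}
Let $\ka\geq\ka(u(J))$ and $\cR=(L+\ka)^{-1}$. For $h_1,h_2\in\cX$,
\begin{equation}\label{keyid}
\frac d{dt}\ps{\cR h_1}{h_2}=\ps{\cR\nabla h_1}{h_2}+\ps{\cR h_1}{\nabla h_2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\cR_N=(\Pi_NL\Pi_N+\ka)^{-1}\Pi_N$. The operator $A=T_uT_{\bar u}(D+\ka)^{-1}$ has norm at most $\frac12$, and
\[
\cR_N=(D+\ka)^{-1}(\Id-\sigma\Pi_NA)^{-1}\Pi_N .
\]
So $\cR_N:L^2_+\to H^1_+$ is bounded uniformly in $N$ and $t$, and converges strongly to $\cR$. For $j=1,2$ put
\[
f_j=\cR_Nh_j,\qquad g_j=T_{\bar u}f_j,\qquad r_j=h_j+\sigma ug_j .
\]
Then $(D+\ka)f_j=\Pi_Nr_j$ and $(L+\ka)f_j-h_j=-Q_Nr_j$.

The function $\ps{\cR_Nh_1}{h_2}$ involves only a finite matrix and two finite vectors, all of class $\cC^1$. We differentiate it, using \eqref{weakLax} and $\ps{f_1}{Pf_2}+\ps{Pf_1}{f_2}=0$. This gives
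\[
\frac d{dt}\ps{\cR_Nh_1}{h_2}=\ps{\nabla h_1}{f_2}+\ps{f_1}{\nabla h_2}+\mathcal E_N,
\]
where
\begin{align*}
\mathcal E_N&=\ps{(L+\ka)f_1-h_1}{Pf_2}+\ps{Pf_1}{(L+\ka)f_2-h_2}\\
&=-\ps{Q_Nr_1}{2i\sigma uDg_2}-\ps{2i\sigma uDg_1}{Q_Nr_2}.
\end{align*}
The terms $D^2f_j$ have disappeared because they have degree at most $N$. The projectors $\Pi_N$ are uniformly bounded on $L^4$, so $\|Df_j\|_4\lesssim\|r_j\|_4$. By H\"older's inequality and Lemma~\ref{lemCal},
\[
|\mathcal E_N|\lesssim\|u\|_4^2\,\big(\|Q_Nr_1\|_4\|r_2\|_4+\|r_1\|_4\|Q_Nr_2\|_4\big).
\]
By \eqref{Hardy}, $g_j$ is bounded in $L^\infty$ uniformly in $N$ and $t$, and converges in $L^\infty$ for each $t$. Hence $|\mathcal E_N|\lesssim(\|u\|_4+\|h_1\|_4+\|h_2\|_4)^4$, which is integrable on $J$. Moreover, for almost every $t$, the function $r_j$ converges in $L^4$ as $N\to\infty$, so $\|Q_Nr_j\|_4\to0$. We integrate in time and conclude by dominated convergence.
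\end{proof}

We deduce three rules. Multiplying the integrated form of \eqref{keyid} by $\ka$ and letting $\ka\to\infty$, we get
\begin{equation}\label{rule1}
\frac d{dt}\ps{h_1}{h_2}=\ps{\nabla h_1}{h_2}+\ps{h_1}{\nabla h_2},\qquad h_1,h_2\in\cX.
\end{equation}
Next, if $h\in\cX$ and $\phi\in\cC_c^\infty(J\times\R)$, then $\phi(t,L)h\in\cX\cap\cC(J;H^1_+)$ and
\begin{equation}\label{rule2}
\nabla\big(\phi(t,L)h\big)=\phi(t,L)\nabla h+(\p_t\phi)(t,L)h.
\end{equation}
To see this, take for $h_2$ a polynomial in \eqref{keyid}. We find $\cR h\in\cX$ and $\nabla\cR h=\cR\nabla h$. Now $\phi(t,L)=\cR\,\psi(t,\cR)$ with $\psi\in\cC^1(J\times[0,1])$, and it suffices to approximate $\psi$ in $\cC^1$ by polynomials in two variables. Finally, by \eqref{comm}, if $h\in\cX\cap\cC(J;H^1_+)$, then $Sh\in\cX$ and
\begin{equation}\label{rule3}
\nabla(Sh)=S\nabla h+iS(2L+1)h .
\end{equation}

\begin{prop}[The explicit formula]\label{explicit}
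Every strong solution satisfies $u(t)=\cS(t)u(0)$. The spectral measure of $L_{u(t)}$ associated with the vector $u(t)$ is independent of $t$. In particular, $\|u(t)\|_2$ is constant.
\end{prop}

\begin{proof}
Let $\chi\in\cC_c^\infty(\R)$. By \eqref{rule1} and \eqref{rule2}, $\ps{\chi(L)u}u$ is constant, which proves the second assertion. Fix $T\in J$ and set
\[
h_k(t)=\big(S\chi(L)e^{i(T-t)(2L+1)}\big)^k1 .
\]
By \eqref{rule2}, \eqref{rule3} and induction, $h_k\in\cX$ and $\nabla h_k=0$. Hence $\ps{u(T)}{h_k(T)}=\ps{u(0)}{h_k(0)}$. Letting $\chi$ increase to $1$, we obtain $\ps{u(T)}{S^k1}=\ps{u(0)}{\Sigma_T^k1}$.
\end{proof}

\section{An $L^4$ estimate at the critical regularity}\label{sec3}

We use two inequalities of Montgomery and Vaughan \cite{MV}. If the real numbers $\xi_n$ are $\delta$--separated, then the matrix $(\mathbf 1_{n\neq k}/(\xi_n-\xi_k))$ has norm at most $\pi/\delta$ on $\ell^2$, and for every interval $J$,
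\begin{equation}\label{MV}
\int_J\Big|\sum_na_ne^{i\xi_nt}\Big|^2dt\leq\Big(|J|+\frac{2\pi}\delta\Big)\sum_n|a_n|^2 .
\end{equation}
Let $\la_0\leq\la_1\leq\cdots$ be the eigenvalues of $L_u$. The normalization of the eigenfunctions below, and the idea of comparing $f_n$ with $Sf_{n-1}$, come from the work of G\'erard and Kappeler on the Benjamin--Ono equation \cite{GK}. See \cite{Ba2} for Birkhoff coordinates for the defocusing equation \eqref{CS}.

\begin{prop}\label{BV}
Let $K\subset L^2_+$ be compact. There exist $n_1$ and $C$ such that the following holds for all $u\in K\cap L^\infty$. We have $\la_n-\la_{n-1}\geq\frac34$ for $n\geq n_1$. If $(f_n)$ is an orthonormal basis with $L_uf_n=\la_nf_n$ and $\ps{Sf_{n-1}}{f_n}\geq0$ for all $n\geq 1$, then $G_n=e^{-inx}f_n$ satisfies
\[
\sup_{n\geq0}|G_n(x)|+\sum_{n>n_1}|G_n(x)-G_{n-1}(x)|\leq C,\qquad x\in\T.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: the eigenvalues.} Let $u\in K$, $\ka=\ka(K)$, and let $\la_0'\leq\la_1'\leq\cdots$ be the eigenvalues of $L'=L_u+\sigma\ps\cdot u\,u$. We have $L'1=0$, and $L'S=S(L_u+1)$ by \eqref{comm}. So the eigenvalues of $L'$ are $0$ and the numbers $\la_k+1$. By \eqref{rel} and the min--max principle,
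\[
\tfrac12(n+\ka)\leq\la_n+\ka\leq\tfrac32(n+\ka).
\]
Hence $\la_n'=\la_{n-1}+1$ for large $n$, uniformly on $K$. The numbers $\sigma(\la_n'-\la_n)$ are nonnegative and continuous in $u\in K$. Their sum is $\|u\|_2^2$, by the trace formula for a rank one perturbation. By Dini's theorem they tend to $0$ uniformly on $K$. Thus there is $n_0=n_0(K)$ such that
\[
\la_n'=\la_{n-1}+1,\qquad|\la_n'-\la_n|\leq\tfrac14,\qquad n\geq n_0.
\]
For $n>n_0$ and $k\neq n$, it follows that $|\la_n'-\la_k|\geq\frac12|n-\max(k,n_0)|$. The matrix
\[
\big(\mathbf 1_{k\neq n}/(\la_n'-\la_k)\big)_{n>n_0,\,k\geq0}
\]
then has norm at most $C_0=C_0(K)$ on $\ell^2$. Indeed, its first $n_0$ columns are bounded in $\ell^2$, and its other off--diagonal entries differ from $1/(\la_n-\la_k)$ by $O(|n-k|^{-2})$.

\textbf{Step 2: the eigenfunctions.} Since $u\in L^\infty$, the sequence $(D-\la_n-i)f_n=\sigma T_uT_{\bar u}f_n-if_n$ is bounded in $L^2$. By the Cauchy--Schwarz inequality, $\|f_n\|_\cA$ is bounded. So $Z=\sup_n\|f_n\|_\infty$ is finite, and we must bound it in terms of $K$ only. Put
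\[
\alpha_n=\ps{Sf_{n-1}}{f_n},\qquad b_n=\ps{f_{n-1}}{S^*u},\qquad c_k=\ps u{f_k}.
\]
For $n>n_0$, \eqref{comm} gives $(L_u-\la_n')Sf_{n-1}=-\sigma b_nu$. Hence
\[
Sf_{n-1}=\alpha_nf_n+\sigma b_n\sum_{k\neq n}\frac{c_kf_k}{\la_n'-\la_k},
\]
and the series converges uniformly. Taking $L^2$--norms, we get $0\leq1-\alpha_n\leq1-\alpha_n^2\leq4\|u\|_2^2|b_n|^2$. We now fix $x$ and apply Step~1 to the sequence $(c_kf_k(x))_k$. For $n_1\geq n_0$ this yields
\begin{equation}\label{var}
\sum_{n>n_1}|G_n(x)-G_{n-1}(x)|\leq\big(4\|u\|_2^2\,\eps^2+C_0\|u\|_2\,\eps\big)Z,\qquad\eps^2=\sum_{n>n_1}|b_n|^2 .
\end{equation}
For every $N$,
\[
\eps\leq\|Q_NS^*u\|_2+(\la_{n_1}+\ka)^{-1}\|(L_u+\ka)\Pi_NS^*u\|_2 .
\]
So $\eps\to0$ uniformly on $K$ as $n_1\to\infty$. Choose $n_1$ such that the right--hand side of \eqref{var} is at most $Z/2$. Then $Z\leq2\max_{n\leq n_1}\|f_n\|_\infty$, and $\|f_n\|_\infty\lesssim\|f_n\|_{H^1}\lesssim\la_n+\ka$ by \eqref{rel}.
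\end{proof}

\begin{prop}\label{L4}
Let $K\subset L^2_+$ be compact. Every solution $u\in\cC(J;H^2_+)$ with values in $K$ satisfies
\[
\int_J\|u(t)\|_4^4\,dt\leq C(K)(1+|J|).
\]
\end{prop}

\begin{proof}
We may assume $0\in J$. Choose an eigenbasis $(f_n)$ of $L_{u(0)}$ as in Proposition~\ref{BV}, and set $\varphi_n(t)=e^{-it\la_n^2}U(t)f_n$. This is an orthonormal eigenbasis of $L_{u(t)}$, with $\varphi_n\in\cX\cap\cC(J;H^1_+)$ and $\nabla\varphi_n=0$. By \eqref{rule1} and \eqref{rule3}, $c_n=\ps{u}{\varphi_n}$ is constant and
\[
\frac d{dt}\ps{S\varphi_{n-1}}{\varphi_n}=i(2\la_{n-1}+1)\ps{S\varphi_{n-1}}{\varphi_n}.
\]
Let $\omega_n=\sum_{k<n}(2\la_k+1)$. Then Proposition~\ref{BV} applies at each time to the basis $(e^{i\omega_nt}\varphi_n(t))$. With the corresponding functions $G_n(t,x)$,
\[
u(t,x)=\sum_nc_ne^{i(nx-\omega_nt)}G_n(t,x),
\]
where the series converges in $H^1$. Summation by parts gives
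\[
|u(t,x)|\leq C+C\sup_N\Big|\sum_{n_1<n\leq N}c_ne^{i(nx-\omega_nt)}\Big| .
\]
The maximal partial sum operator is bounded on $L^4(\T)$ \cite{Hu}. It is therefore enough to estimate $v=\sum_{n>n_1}c_ne^{i(nx-\omega_nt)}$. We have
\[
\|v(t)\|_4^4=\|v(t)\|_2^4+2\sum_{j\geq1}\Big|\sum_{n>n_1}c_{n+j}\bar c_n\,e^{-i(\omega_{n+j}-\omega_n)t}\Big|^2 .
\]
For fixed $j$, two consecutive frequencies differ by $2(\la_{n+j}-\la_n)\geq\frac32$. By \eqref{MV}, $\int_J\|v\|_4^4\,dt\lesssim(1+|J|)\|u(0)\|_2^4$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec4}

\subsection{Well--posedness in $H^s_+$, $s\geq0$}
The use of operator monotonicity in the next lemma follows \cite{KLV}.

\begin{lemma}\label{compact}
Consider a family of strong solutions whose initial data lie in a compact subset of $H^s_+$, $s\geq0$, and let $\cO$ be the set of all their values. If $\sigma=1$, assume that $\vartheta:=\sup_{u\in\cO}\|Q_Nu\|_2<1$ for some $N$. Then $\cO$ is relatively compact in $H^s_+$.
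\end{lemma}

\begin{proof}
\textbf{Step 1: $s=0$.} The set $\cO$ is bounded in $L^2$. If $\sigma=1$, \eqref{sharp} gives $\|T_{\bar u}f\|_2\leq\vartheta\|(D+1)^{1/2}f\|_2+C\|f\|_2$ for $u\in\cO$. If $\sigma=-1$, we use \eqref{sharp} directly. In both cases there are $\ka$ and $C\geq1$ such that
\[
C^{-1}(D+1)\leq L_u+\ka\leq C(D+1),\qquad u\in\cO .
\]
The function $\phi_M(\xi)=\xi/(\xi+M)$ is operator monotone on $[0,\infty)$, and $\phi_M(C\xi)\leq C\phi_M(\xi)$. By Proposition~\ref{explicit}, $\ps{\phi_M(L_u+\ka)u}u$ is conserved. Hence
\[
\ps{\phi_M(D+1)u(t)}{u(t)}\leq C^2\ps{\phi_M(D+1)u(0)}{u(0)} .
\]
The right--hand side tends to $0$ uniformly as $M\to\infty$. So $\cO$ is relatively compact in $L^2_+$.

\textbf{Step 2: $s>0$.} Take $\ka=\ka(\overline\cO)$. By \eqref{rel} and interpolation,
\begin{equation}\label{equiv}
\|(L_u+\ka)^af\|_2\simeq\|f\|_{H^a}\qquad\text{uniformly for }u\in\cO,
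\end{equation}
with equality of the domains, when $0\leq a\leq1$. If \eqref{equiv} holds up to an integer $r$ with $1\leq r\leq s$, the conservation of the spectral measure shows that $\cO$ is bounded in $H^r$. Then $T_uT_{\bar u}$ is uniformly bounded on $H^r_+$, so \eqref{equiv} holds for $a=r+1$, and by interpolation for $a\leq r+1$. Thus \eqref{equiv} holds up to some integer $m>s$.

For fixed $M\geq1$, the vectors $\mathbf 1_{L_u\leq M}\,u$, $u\in\cO$, are bounded in $H^m$. By conservation, the remaining part satisfies, for every $n$,
\[
\|\mathbf 1_{L_{u(t)}>M}\,u(t)\|_{H^s}\lesssim\|\mathbf 1_{L_{u(0)}>M}(L_{u(0)}+\ka)^su(0)\|_2\lesssim\|Q_nu(0)\|_{H^s}+M^{s-m}\|\Pi_nu(0)\|_{H^m}.
\]
This is uniformly small if we choose first $n$ and then $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) Let $J\subset I(u_0)$ be a compact interval containing $0$. If $\sigma=1$, then by \eqref{cont} and the compactness of $J$ there are $N$, $\vartheta<1$ and an open neighborhood $\mathcal V$ of $u_0$ in $L^2_+$ such that
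\[
\|v_0\|_2^2-\|\Pi_N\cS(t)v_0\|_2^2\leq\vartheta^2,\qquad v_0\in\mathcal V,\ t\in J.
\]
If $\sigma=-1$, let $\mathcal V=L^2_+$. By Proposition~\ref{explicit}, the condition on $Q_N$ in Lemma~\ref{compact} holds for all strong solutions on subintervals of $J$ with data in $\mathcal V$. In particular, a solution with datum in $\mathcal V\cap H^2_+$ stays bounded in $H^2$, and so exists on $J$.

Let $v_0\in\mathcal V$, and let $v_0^n\in\mathcal V\cap H^2_+$ tend to $v_0$ in $L^2$. By Lemma~\ref{compact}, the corresponding solutions take their values in one compact subset of $L^2_+$. By \eqref{cont}, they converge to $\cS(\cdot)v_0$ in $\cC(J;L^2_+)$. The limit satisfies \eqref{weak}, and it lies in $L^4(J\times\T)$ by Proposition~\ref{L4} and Fatou's lemma. So it is a strong solution.

Finally, let $v_0^n\to v_0$ in $\mathcal V\cap H^s_+$ for the $H^s$--norm, and $t_n\to t$ in $J$. Lemma~\ref{compact} and \eqref{cont} give $\cS(t_n)v_0^n\to\cS(t)v_0$ in $H^s$. This proves both continuity statements.

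(ii) By Proposition~\ref{explicit}, a strong solution equals $\cS(\cdot)u_0$ and has constant $L^2$--norm. Its interval of definition is therefore contained in $I(u_0)$.

(iii) Let $\sigma=1$ and $u_0\neq0$. By \eqref{weak}, $\fr u(t,k)=0$ for $k<k_0$, and $|\fr u(t,k_0)|$ is constant on $I(u_0)$. At a finite endpoint $T$ of $I(u_0)$, \eqref{cont} and \eqref{mass} would give
\[
\|\cS(T)u_0\|_2^2\geq|\fr{u_0}(k_0)|^2>\|u_0\|_2^2-1,
\]
contrary to the definition of $I(u_0)$. So $I(u_0)=\R$, and $\|Q_{k_0}u(t)\|_2$ is a constant less than $1$.

For both signs, Lemma~\ref{compact} now shows that the orbit is relatively compact. By (i), there are $H^2$ solutions $u^n$ on $[-n,n]$ which stay within $1/n$ of $u$ in $L^2$. The set of all their values is totally bounded in $L^2_+$. Proposition~\ref{L4} and Fatou's lemma give the uniform $L^4$ bound.
\end{proof}

\subsection{Unconditional uniqueness for $s\geq\frac16$}
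We use Strichartz estimates on frequency--dependent time intervals, as in \cite{BGT,KT}. Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N$, put $\Delta_{\leq N}=\chi(D/N)$, $\Delta_1=\Delta_{\leq1}$, and $\Delta_N=\Delta_{\leq N}-\Delta_{\leq N/2}$ if $N\geq2$.

The kernel of $e^{it\p_x^2}\Delta_{\leq2N}$ is $O(|t|^{-1/2})$ for $|t|\leq c/N$ \cite{BGT}. By the $TT^*$ argument, if $f$ has frequencies in $[-2N,2N]$, $|I|\leq c/N$ and $t_0\in I$, then
\begin{equation}\label{Str}
\|f\|_{L^4(I;L^\infty)}\lesssim\|f(t_0)\|_2+\|(i\p_t+\p_x^2)f\|_{L^{4/3}(I;L^1)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $u\in L^\infty(J;H^{1/6}_+)$ be a weak solution on a compact interval. Its Fourier coefficients are continuous, so $u\in\cC(J;L^2_+)$. We must show that $u\in L^4(J\times\T)$. Constants below may depend on $J$ and on the norm of $u$. Set
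\[
\beta_N(t)=\max_{M\leq N}M^{-1/6}\|\Delta_Mu(t)\|_\infty,\qquad e_N(t)=\|\mathbf 1_{D\geq N/16}\,u(t)\|_2 .
\]
Then $\sum_NN^{1/3}e_N^2\lesssim1$, and
\begin{equation}\label{GN}
\|\Delta_{\leq N}u\|_\infty\lesssim N^{1/6}\beta_N,\qquad\|\Delta_{\leq N}u\|_4^2\lesssim\beta_N .
\end{equation}
For the second bound, let $G=\sup_MM^{1/6}|\Delta_Mu|$, so that $\|G\|_2\lesssim1$. Summing the inequality $|\Delta_Mu|\leq\min(M^{1/6}\beta_N,M^{-1/6}G)$ over $M\leq N$ gives $|\Delta_{\leq N}u|^2\lesssim\beta_NG$.

\textbf{Step 1: the nonlinearity.} Let $N\geq16$, $v=\Delta_{\leq16N}u$, $w=\Delta_{\leq N/16}u$ and $m=D_+\Delta_{\leq2N}$. The kernel of $m$ has $L^1$--norm $O(N)$. Since all frequencies in the outer product are nonnegative,
\[
F_N:=\Delta_N\big(D_+(|u|^2)u\big)=\Delta_N\big(m(|u|^2)\,v\big).
\]
Comparing frequency supports, we find $\Delta_N(m(|w|^2)w)=0$ and
\[
m(|u|^2-|v|^2)=m\big(|u-v|^2+2\re\big((u-v)\overline{(v-w)}\big)\big).
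\]
Now $\|u-v\|_2+\|v-w\|_2\lesssim e_N$, and
\[
F_N=\Delta_N\big(m(|u|^2-|v|^2)\,v+m(|v|^2)(v-w)+m(|v|^2-|w|^2)\,w\big).
\]
By H\"older's inequality and \eqref{GN},
\[
\|F_N\|_1\lesssim Ne_N^2\|v\|_\infty+Ne_N(\|v\|_4+\|w\|_4)^2\lesssim Ne_N\beta_{16N}.
\]

\textbf{Step 2: iteration.} Let $\delta>0$ be small, and cut $J$ into intervals of length $T\simeq\delta N^{-4/3}$. On each of them, apply \eqref{Str} to $\Delta_Nu$, take the fourth power and average over $t_0$. Using H\"older's inequality in time and summing, we get
\[
N^{-2/3}\int_J\|\Delta_Nu\|_\infty^4\,dt\lesssim N^{-2/3}\int_J\big(T^{-1}e_N^4+T^2\|F_N\|_1^4\big)dt\lesssim\int_JN^{2/3}e_N^4\big(\delta^{-1}+\delta^2\beta_{16N}^4\big)dt .
\]
We sum over the frequencies up to $N$. The numbers $A_N=\int_J\beta_N^4\,dt$ then satisfy
\[
A_N\leq C\delta^{-1}+C\delta^2A_{16N},
\]
with $C$ independent of $N$ and $\delta$. Bernstein's inequality gives $A_N\lesssim N$. Choose $C\delta^2\leq\frac1{32}$ and iterate. We obtain $\sup_NA_N\leq2C\delta^{-1}$, and \eqref{GN} shows that $u\in L^4(J\times\T)$.
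\end{proof}

\section{Non--uniqueness at low regularity}\label{sec5}

We use convex integration, with subsolutions as in De Lellis--Sz\'ekelyhidi \cite{DS} and concentrated building blocks as in Buckmaster--Vicol \cite{BV}. We solve the linear equation obtained by replacing $|u|^2$ with a larger density $\varrho$, and fill the gap $\varrho-|u|^2$ with a high--frequency wave. The amplitude of this wave can vary in $x$ only under the action of a force, and a force is a perturbation of the potential multiplied by $u$. We therefore first give $u$ tall narrow peaks, and let the amplitude vary only on these peaks, where the force is cheap.

In this section, functions are defined on $\T^2$ and expanded as $f=\sum\fr f(n,\tau)e^{i(nx-\tau t)}$. We use the algebra norms
\[
\|f\|_{(\La)}=\sum_{n,\tau}|\fr f(n,\tau)|\,e^{(|n|+|\tau|)/\La},\qquad\|f\|_\cA=\|f\|_{(\infty)} .
\]
The operator $\cH=i\p_t+\p_x^2$ has symbol $-d$, where $d(n,\tau)=n^2-\tau$. Note that
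\begin{equation}\label{d}
d(n+n',\tau+\tau')=d(n,\tau)+d(n',\tau')+2nn' .
\end{equation}
For $\ka\geq0$, let $\Omega_\ka=\{(n,\tau)\in\Z^2\,;\ n\geq1,\ \tau\geq5\ka^2\}$. We fix a complex number $\mu\neq0$, which will be the spatial mean of the solution.

\begin{defi}
An \emph{admissible pair of size $\La$} is a pair $(u,\varrho)$, with $\varrho$ real and $\|u\|_{(\La)}+\|\varrho\|_{(\La)}\leq\La$, such that $u-\mu$ and $V=2\sigma D_+\varrho$ have spectrum in $\Omega_0$ and
\[
(\cH+V)u=0.
\]
Its \emph{defect} is $R=\varrho-|u|^2$. Its \emph{invariants} are the function $t\mapsto\ps{\varrho(t)}1$ and the number $\fr u(1,0)$. It is a \emph{subsolution of size $\La$} if moreover $R\geq1/\La$.
\end{defi}

A size may always be increased, and we only consider sizes $\La\geq\max(2,|\mu|^{-1})$.

\subsection{Adding a high--frequency wave}
We first show that a bounded error with high time frequency can be removed exactly. Near the parabola $d=0$ we correct the potential, and elsewhere we correct $u$.

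\begin{lemma}\label{correct}
Let $\|\cdot\|$ be one of the norms $\|\cdot\|_{(\La)}$, let $\Theta\geq\max(2,|\mu|^{-1})$ and $\ka\geq\Theta^{20}$. Suppose that $u-\mu$, $V^\flat$ and $V^\sharp$ have spectrum in $\Omega_0$, that $E=(\cH+V^\flat+V^\sharp)u$ has spectrum in $\Omega_\ka$, and that
\begin{enumerate}[\rm(a)]
\item $\|u\|$, $\|V^\flat\|$, $\ka^{-1}\|V^\sharp\|$ and $\|E\|$ are at most $\Theta$;
\item $V^\sharp$ has spectrum in $\{n\geq\ka,\ d\geq-\ka^2\}$;
\item the part of $u-\mu$ with spectrum in $\{d\leq-2\ka n\}$ has norm at most $\Theta/\ka$.
\end{enumerate}
Then there are $v$ and $Y$ with spectrum in $\Omega_\ka$ such that
\[
(\cH+V^\flat+V^\sharp+Y)(u+v)=0,\qquad\|v\|+\|D^{-1}Y\|\leq\ka^{-1/2}.
\]
\end{lemma}

\begin{proof}
Split $\Omega_\ka$ into the three sets
\[
Z_1=\{|d|\leq\ka\},\qquad Z_2=\{\ka<|d|\leq\ka^2\},\qquad Z_3=\{|d|>\ka^2\}.
\]
On $Z_1\cup Z_2$ we have $n^2=\tau+d\geq4\ka^2$, so $n\geq2\ka$. For $\xi=\xi_1+\xi_2+\xi_3$, where $\xi_j$ has spectrum in $Z_j$, set $Y=\xi_1/\mu$ and $v=\cH^{-1}(\xi_2+\xi_3)$. The equation becomes
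\[
\xi+A\xi+Yv=-E,\qquad A\xi=(u-\mu)Y+(V^\flat+V^\sharp)v,
\]
and all its terms have spectrum in $\Omega_\ka$. Let
\[
A_0\xi=\mathbf 1_{Z_2\cup Z_3}\big((u-\mu)Y\big)+V^\sharp\cH^{-1}\xi_2 ,
\]
where $\mathbf 1_Z$ acts on the Fourier side. By \eqref{d} and (b), the last term has spectrum in $\{d\geq2\ka^2\}$, hence in $Z_3$. Therefore $A_0^3=0$. Since $\|A_0\|\leq\Theta^2$, we get $\|(\Id+A_0)^{-1}\|\leq3\Theta^4$.

By \eqref{d}, a mode $(n',\tau')$ of $u-\mu$ can send a point of $Z_1$ into $Z_1$ only if $d(n',\tau')\leq2\ka-4\ka n'\leq-2\ka n'$. So (a) and (c) give $\|A-A_0\|\leq2\Theta^2/\ka$. The bilinear term $Yv$ has norm at most $\Theta\|\xi\|^2/\ka$. On the ball $\|\xi\|\leq6\Theta^5$, the map
\[
\xi\longmapsto-(\Id+A_0)^{-1}\big(E+(A-A_0)\xi+Yv\big)
\]
thus has Lipschitz constant at most $42\Theta^{10}/\ka\leq\frac12$, and its value at $0$ has norm at most $3\Theta^5$. It has a fixed point in this ball, and $\|v\|+\|D^{-1}Y\|\leq6\Theta^6/\ka\leq\ka^{-1/2}$.
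\end{proof}

\begin{lemma}\label{wave}
There is an absolute constant $C_1$ with the following property. Let $(u,\varrho)$ be an admissible pair of size $\La$, let $N\geq\La^{C_1}$ be an integer, and put $\theta=Nx-N^2t$, $y=x-2Nt$. Define $(u^*,\varrho^*)$ in one of the following two ways.
\begin{enumerate}[\rm(A)]
\item $u^*=u+b(y)e^{i\theta}$ and $\varrho^*=\varrho+\Gamma(y)$, where $b,\Gamma$ have norm at most $\La$ in $\cC^6(\T)$, and $\Gamma$ is real with mean zero.
\item $u^*=u+ae^{i\theta}$ and $\varrho^*=\varrho+2\re(\beta e^{i\theta})$, where $a,\beta$ have norm at most $\La$ in $\cC^6(\T^2)$, and
\begin{equation}\label{transport}
i\p_xa+\sigma\beta u=0 .
\end{equation}
\end{enumerate}
Then there is an admissible pair $(u',\varrho')$ of size $N^2$, with the same invariants as $(u,\varrho)$, such that $|u'-u^*|+|\varrho'-\varrho^*|\leq\La^{-2}$ everywhere.
\end{lemma}

\begin{proof}
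We use the norm $\|\cdot\|=\|\cdot\|_{(N^2)}$, and write $O(1)$ for quantities bounded by a fixed power of $\La$, uniformly in $N$. Replace $b,\Gamma,a,\beta$ by their Fourier truncations to frequencies of $\ell^1$--length at most $\sqrt N$. This changes them and their first derivatives by $O(1)/N$ in $\cA$. The truncated functions and their derivatives up to order two, evaluated at $y$ in case (A), have norm $O(1)$. So do $e^{i\theta}$, $u$, $\p_xu$, $\p_tu$ and $V$. On $\{d\leq-2\ka n,\ n\geq1\}$ we have $\tau\geq2\ka$, so the corresponding part of $u$ has norm $O(1)/\ka$.

\textbf{Case (A).} Let $\ka=\sqrt N/2$, $w=b(y)e^{i\theta}$, $W=2\sigma D_+(\Gamma(y))$, $V^\flat=V+W$ and $V^\sharp=0$. The modes of $W$ are $(j,2Nj)$ with $j\geq1$. Those of $w$ are $(N+j,N^2+2Nj)$ with $|j|\leq\sqrt N$, and there $d=j^2\geq0$. All of them lie in $\Omega_\ka$. For $\tilde u=u+w$,
\[
(\cH+V^\flat)\tilde u=b''(y)e^{i\theta}+Vw+W\tilde u
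\]
has spectrum in $\Omega_\ka$ and norm $O(1)$.

\textbf{Case (B).} Let $\ka=N/4$, $w=ae^{i\theta}$, $V^\flat=V$ and $V^\sharp=2\sigma D(\beta e^{i\theta})$. Then $\|V^\sharp\|=O(1)\ka$. The spectra of $w$ and $V^\sharp$ lie in $\Omega_\ka$, and on them $n\geq\ka$ and $|d|\leq3N^{3/2}\leq\ka^2$. On the spectrum of $V^\sharp w$ we have $d\geq N^2$, so $w_2=-\cH^{-1}(V^\sharp w)$ has norm $O(1)/N$. For $\tilde u=u+w+w_2$,
\[
(\cH+V+V^\sharp)\tilde u=\big(2Nr+\cH a+2\sigma uD\beta\big)e^{i\theta}+V(w+w_2)+V^\sharp w_2,\qquad r=i\p_xa+\sigma\beta u .
\]
Since \eqref{transport} held before truncation, $\|r\|_\cA=O(1)/N$. The inequality $e^z\leq1+ze^z$ gives
\[
\|r\|\leq\|r\|_\cA+N^{-2}(\|\p_xr\|+\|\p_tr\|)=O(1)/N.
\]
So the error again has spectrum in $\Omega_\ka$ and norm $O(1)$.

In both cases, if $C_1$ is large, Lemma~\ref{correct} applies to $\tilde u$ with $\Theta=O(1)$. Take $u'=\tilde u+v$, and let $\varrho'$ be the truncated $\varrho^*$ plus $\sigma\re(D^{-1}Y)$. Then $2\sigma D_+\varrho'=V^\flat+V^\sharp+Y$. The invariants are unchanged, because $\varrho'-\varrho$ has no mode with $n=0$ and $u'-u$ has spectrum in $\Omega_\ka$. The stated bounds hold for $C_1$ large.
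\end{proof}

\subsection{The iteration}

\begin{prop}\label{step}
Let $2\leq p<3$. There is $C_2=C_2(p)\geq2$ such that, for every subsolution $(u,\varrho)$ of size $\La$, there is a subsolution $(u',\varrho')$ of size $\La^{C_2}$ with the same invariants and, for all $t$,
\[
\|R'(t)\|_{p/2}\leq\frac2\La,\qquad\|u'(t)-u(t)\|_p\leq\|R(t)\|_{p/2}^{1/2}+\frac1\La .
\]
\end{prop}

\begin{proof}
Let $\delta=1/(2\La)$ and $a_0=\sqrt{R-\delta}$. Since $R-\delta\geq\delta$, the $\cC^7$--norms of $u$, $R$ and $a_0$ are bounded by a fixed power of $\La$. Fix $\alpha\in(\frac13,\frac1p)$. Let $\ell=\lceil\La^{C_3}\rceil$, with $C_3=C_3(p)$ large, and $h=\ell^\alpha$. We write $o(1)$ for quantities bounded by $\La^C\ell^{-c}$, where $C,c>0$ depend only on $p$ and not on $C_3$. Finitely many of them occur, and we choose $C_3$ so that all are at most $\delta/100$.

With the cutoff $\chi$ of Section~\ref{sec4}, define two $\frac{2\pi}\ell$--periodic functions by
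\[
b(y)=h\,\chi(\ell^2y),\qquad\zeta(y)=c_0\,\ell\,\chi(2\ell^2y),\qquad|y|\leq\pi/\ell,
\]
where $c_0=4\pi/\int\chi$. Then $\zeta$ has mean $1$, and $b=h$ on the support of $\zeta$. By the choice of $\alpha$,
\begin{equation}\label{small}
\|b\|_p=o(1),\qquad\|hb\|_{p/2}=o(1),\qquad\ell/h^3=o(1).
\end{equation}

\textbf{Step 1: the peaks.} Apply Lemma~\ref{wave}(A) with $\Gamma=4hb-\ps{4hb}1$, with $\ell^{20}$ in place of $\La$, and with the smallest allowed $N$. We keep the notation $y=x-2Nt$ for this $N$, and evaluate $b$ and $\zeta$ at $y$. We obtain an admissible pair $(u_1,\varrho_1)$ with defect
\[
R_1=R+Z+o(1),\qquad Z=4hb-b^2-2\re(\bar u\,be^{i\theta}).
\]
Since $2|u|\leq h$ and $0\leq b\leq h$, we have
\begin{equation}\label{reserve}
2hb\leq Z\leq5hb,\qquad\text{and}\qquad|u_1|\geq h/4\ \text{ on the support of }\zeta .
\end{equation}
Moreover, the average of $|u_1(t)|^2$ over any interval of length $2\pi/\ell$ is $O(\La^2+h^2/\ell)=O(\La^2)$.

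\textbf{Step 2: the amplitude.} Let $\psi$ be the primitive of $\zeta-1$ vanishing at $0$, and let $X=x+\psi(y)$. Then $|X-x|\leq2\pi/\ell$ and $\p_xX=\zeta$. Define smooth functions on $\T^2$ by
\[
\Phi(t,x)=\frac\ell{2\pi}\int_0^{2\pi/\ell}\!\!\int_{X+r}^x|u_1(t,x')|^2\,dx'\,dr,\qquad a=a_0(t,X)\,e^{i\sigma\Phi}.
\]
We have $\p_x\Phi=|u_1|^2-\zeta\nu$, where $\nu=O(\La^2)$ is the average of $|u_1(t)|^2$ over $[X,X+2\pi/\ell]$. Hence
\[
i\p_xa+\sigma|u_1|^2a=\zeta q,\qquad q=\big(i(\p_xa_0)(t,X)+\sigma\nu\,a_0(t,X)\big)e^{i\sigma\Phi},
\]
and $|q|$ is bounded by a fixed power of $\La$. Put
\[
\gamma=-\sigma\zeta q/u_1,\qquad\beta=a\bar u_1+\gamma,
\]
with $\gamma=0$ outside the support of $\zeta$. Then $i\p_xa+\sigma\beta u_1=0$. By \eqref{small} and \eqref{reserve}, $|\gamma|\leq\La^C\ell/h=o(1)h^2$ on the support of $\zeta$. Therefore
\begin{equation}\label{gamma}
|\gamma|\leq hb\qquad\text{everywhere}.
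\end{equation}

\textbf{Step 3: the main wave.} By \eqref{reserve} and the chain rule, the $\cC^6$--norms of $a$ and $\beta$ are bounded by a fixed power of $\ell$, as is the size of $(u_1,\varrho_1)$. Apply Lemma~\ref{wave}(B) to $(u_1,\varrho_1)$, with this power in place of $\La$ and with the smallest allowed frequency. Call the new phase $\theta'$. We obtain an admissible pair $(u',\varrho')$ whose size is a fixed power of $\ell$. Its defect is
\[
R'=R_1-|a|^2+2\re(\gamma e^{i\theta'})+o(1)=\delta+Z+2\re(\gamma e^{i\theta'})+o(1),
\]
because $|a|^2=R(t,X)-\delta=R-\delta+o(1)$. By \eqref{reserve} and \eqref{gamma},
\[
\delta/2\leq R'\leq2\delta+7hb.
\]
Also $|u'-u|\leq\sqrt R+b+o(1)$. The conclusion follows from \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Start from a subsolution $(u^0,\varrho^0)$ of size $\La_0$, which we may take as large as we like. Proposition~\ref{step} gives subsolutions $(u^k,\varrho^k)$ of size $\La_k=\La_{k-1}^{C_2}$. For $k\geq1$ and all $t$,
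\[
\|u^{k+1}(t)-u^k(t)\|_p\leq3\La_{k-1}^{-1/2},\qquad\|u^{k+1}(t)-u^k(t)\|_{H^1}\lesssim\La_{k+1}^2=\La_{k-1}^{2C_2^2}.
\]
By interpolation, $u^k$ converges to some $u$ in $\cC(\T;H^{s_0}_+\cap L^p)$, where $s_0=1/(2+4C_2^2)$. The defects tend to $0$ in $\cC(\T;L^1)$, so $\varrho^k\to|u|^2$ in this space. Passing to the limit in each spatial Fourier coefficient of $(\cH+2\sigma D_+\varrho^k)u^k=0$, we obtain \eqref{weak}. Thus $u\in\mathcal W$, and
\begin{equation}\label{limit}
\begin{gathered}
\|u(t)\|_2^2=\ps{\varrho^0(t)}1,\qquad\fr u(1,0)=\fr{u^0}(1,0),\\
\|u(0)-u^0(0)\|_p\leq\|R^0(0)\|_{p/2}^{1/2}+C\La_0^{-1/2}.
\end{gathered}
\end{equation}
It remains to choose the first subsolution.

(i) Let $v_0$ be a polynomial with $\mu=\fr{v_0}(0)\neq0$, and let $\eta>0$. The pair $(e^{it\p_x^2}v_0,\|v_0\|_2^2)$ is admissible. Apply Lemma~\ref{wave}(A) with $b=0$, $\Gamma=|v_0|^2-\|v_0\|_2^2$ and $\La$ large. This gives an admissible pair $(u^0,\varrho)$ such that $|u^0(0)-v_0|\leq\eta$ and $|\varrho(0)-|u^0(0)|^2|\leq\eta$. Adding a function of $t$ to $\varrho$ does not change $V$. Hence, for $A>0$ large,
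\[
\varrho^0=\varrho+2\eta+A(1-\cos t)
\]
defines a subsolution with $R^0(0)\leq3\eta$. By \eqref{limit}, $\|u(t)\|_2^2=\|u(0)\|_2^2+A(1-\cos t)$, and $u(0)$ is as close to $v_0$ as we wish. Such polynomials $v_0$ are dense in $L^2_+$.

(ii) Take $\mu=\sqrt{M/2}$ and
\[
\varrho^0=M+\sigma\eps\cos x,\qquad u^0=\mu\sum_{n\geq0}\frac{\eps^ne^{inx}}{(n!)^2}.
\]
Then $V=\eps e^{ix}$ and $(\cH+V)u^0=0$, so this is a subsolution for small $\eps>0$. By \eqref{limit}, $\|u(t)\|_2^2=M$, and the time average of $\ps{u(t)}{e^{ix}}$ is $\mu\eps\neq0$. On the other hand, with $u_0=u(0)$,
\[
\ps{\cS(t)u_0}{e^{ix}}=\ps{S^*u_0}{e^{it(2L_{u_0}+1)}1}.
\]
By \eqref{sharp}, $2L_{u_0}+1\geq1-2M>0$. So the average of this function over $[0,T]$ tends to $0$ as $T\to\infty$, and $u\neq\cS(\cdot)u_0$.
\end{proof}

\section{Final remarks and open problems}\label{sec6}

1. Let $s_*$ be the infimum of the exponents $s$ for which weak solutions are unique in $\cC_tH^s_+$. Theorems~\ref{thmB} and~\ref{thmC} give $0<s_*\leq\frac16$. We have not determined $s_*$. The exponent $s_0$ in our construction is very small, and we do not claim that $\frac16$ is optimal.

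\medskip
2. Uniqueness holds in $\cC_tL^2_+\cap L^p_{t,x}$ for $p\geq4$ and fails for $p<3$. The range $3\leq p<4$ remains open. The restriction $p<3$ comes from \eqref{small}: the peaks must be small in $L^p$ and large in $L^3$.

\medskip
3. Part (ii) of Theorem~\ref{thmC} shows that conservation of mass does not select the solution $\cS(\cdot)u_0$. It would be interesting to know whether conservation of the whole spectrum of $L_{u(t)}$ does.

\end{document}
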